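\documentclass[11pt,twoside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[The Dirichlet problem for elliptic maps]{On the Dirichlet problem for elliptic maps: an elementary proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\USC}{\mathrm{USC}}
\newcommand{\EC}[1]{\overrightarrow{#1}}
\newcommand{\ThetaD}{\widetilde{\Theta}}
\newcommand{\TSH}{\Theta\mathrm{SH}}
\newcommand{\TSHD}{\widetilde{\Theta}\mathrm{SH}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1:} {\em #2}\par\smallskip}

\newtheorem{thm}{Theorem}[section]
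\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
Cirant and Payne proved that the Dirichlet problem for the differential inclusion $D^2u(x)\in\partial\Theta(x)$ has a unique continuous solution when $\Theta$ is a uniformly upper semicontinuous elliptic map and the boundary is suitably convex. We give a short, self-contained proof of the full theorem which uses only calculus and compactness. It needs neither Alexandrov's theorem, nor the lemmas of Jensen and Slodkowski, nor any other measure theory. Their place is taken by a finite descent: a test Hessian of $U(x)+V(y)$ which is far from block diagonal can be replaced, by means of a Gaussian perturbation, with one of smaller trace. This gives the comparison principle. Existence follows by comparing the Perron functions of $\Theta$ and of its dual.
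\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain with $C^2$ boundary and let $\varphi\in C(\partial\Omega)$. This paper concerns the Dirichlet problem
\begin{equation}\label{DP}
D^2u(x)\in\partial\Theta(x)\ \text{ for } x\in\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega,
\end{equation}
where $\Theta$ is an {\em elliptic map}: each $\Theta(x)$ is a closed, nonempty, proper set of symmetric matrices which is preserved by adding nonnegative matrices. Such inclusions are Krylov's way \cite{Kr} of selecting an elliptic branch of a fully nonlinear equation $F(x,D^2u)=0$. Harvey and Lawson \cite{HL09} solved \eqref{DP} for constant $\Theta$ with the help of a {\em dual} set $\ThetaD$. The main theorem of Cirant and Payne \cite[Theorem 6.1]{CP} gives existence and uniqueness for every {\em uniformly upper semicontinuous} $\Theta$, provided that $\partial\Omega$ is strictly convex with respect to the cones associated with $\Theta$ and $\ThetaD$. Our aim is an elementary proof of that theorem, with the same hypotheses and the same notion of solution (see Theorem \ref{thm:main}).

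The difficulty lies in the comparison principle, and two routes to it are known. In \cite{HL09} and \cite{CP} one approximates by semiconvex functions, differentiates them twice almost everywhere by Alexandrov's theorem, and recovers pointwise information from Slodkowski's largest eigenvalue theorem \cite{Sl}. The later treatments \cite{HLae,CP21} use forms of Jensen's lemma \cite{Je} for the last step. The second route, followed by Brustad \cite{Br} under weaker continuity assumptions, is to quote the Theorem on Sums of Crandall and Ishii \cite{CI}. Together with Ishii's version of Perron's method \cite{Is87}, this gives the shortest earlier proof that we know. However, the proofs of the Theorem on Sums in \cite{CIL,PR} rest in turn on Alexandrov's theorem and the Jensen--Slodkowski lemma. Thus both routes find a good point by intersecting a set of full measure with a contact set of positive measure. Payne and Redaelli \cite{PR} give a full account of this analysis, and a short proof of Alexandrov's theorem can be found in \cite{ACH}.

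We never look for a point of twice differentiability. Suppose that a test function touches $U(x)+V(y)$ from above. If its Hessian is almost block diagonal, the diagonal blocks are the matrices needed for comparison. If not, the mixed term forces a gap between the two graphs, since $U(x)+V(y)$ has no mixed term. Pushing a Gaussian into this gap produces a new contact point. The new Hessian has risen slightly in most directions and has fallen much more in one, so its trace is smaller. For semiconvex functions the trace is bounded from below, so the process stops. This proves the {\em splitting theorem} (Theorem \ref{thm:split}), from which we deduce comparison for semicontinuous functions (Theorem \ref{thm:CP}).

For existence we take the suprema of the {\em continuous} subsolutions of \eqref{DP} and of the dual problem. Each supremum is a supersolution of its problem, and comparison shows that one is the negative of the other. Continuity and the subsolution property then follow at once. As a result, several further ingredients of \cite{CP} are not needed: stability under decreasing limits and under regularized suprema, global defining functions, and Walsh's continuity argument.

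We close with the origin of the ideas. The statement of Theorem \ref{thm:split} is an approximate form of the Theorem on Sums. Our contribution is its proof, which we have not found in the literature. The Gaussian is Hopf's barrier \cite{Ho}, and the stopping argument is of the kind behind Caristi's theorem \cite{Ca}. The passage from splitting to comparison, by sup-convolution and doubling of variables, is standard \cite{JLS,Is89,CIL}. The facts in Section \ref{sec:maps} are known from \cite{HL09,CP}, local barriers are used in \cite{HL11}, and the bump construction is that of \cite{Is87}. The pair of dual Perron functions appears in \cite[Section 12]{HL11}. The idea of proving only the bump half of Perron's method for each of two envelopes, and leaving the rest to comparison, is taken from the stochastic Perron method of Bayraktar and S\^{\i}rbu \cite{BS}. Everything that we use is proved below.

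\section{Elliptic maps and their subharmonic functions}\label{sec:maps}

This section recalls the definitions of \cite{CP} and rewrites them in terms of test functions. We denote by $\Ss(N)$ the symmetric $N\times N$ matrices and write $A<B$ when $B-A$ is positive definite. Matrices carry the operator norm, and $\Phi^\circ$, $\Phi^c$ are the interior and the complement of $\Phi\subset\Ss(N)$. Upper semicontinuous ($\USC$) functions take values in $[-\infty,\infty)$. In this section and the next, $\Omega$ is any bounded open subset of $\R^N$.

\subsection{Duality and uniform upper semicontinuity}

\begin{defn}
A closed, nonempty, proper set $\Phi\subset\Ss(N)$ is {\em elliptic} if $\Phi+P\subset\Phi$ for all $P\ge0$. Its {\em dual} is $\widetilde\Phi:=-(\Phi^\circ)^c$. An {\em elliptic map} on $X\subset\R^N$ assigns an elliptic set $\Theta(x)$ to each $x\in X$, and its dual $\ThetaD$ is taken pointwise. The map is {\em uniformly upper semicontinuous} if for each $\veps>0$ there is $\delta(\veps)>0$ such that
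\begin{equation}\label{uusc}
\Theta(x)+\veps I\subset\Theta(y)\quad\text{whenever } x,y\in X \text{ and } |x-y|<\delta(\veps).
\end{equation}
\end{defn}

In \cite[Definition 4.1]{CP} one asks instead that $\Theta(x)$ lie in the $\veps$-neighborhood of $\Theta(y)$. This gives the same class of maps, since $\|\veps I\|=\veps$ and $E+\veps I\ge0$ whenever $\|E\|<\veps$.

\begin{lem}\label{lem:dual}
Let $\Phi$ be an elliptic set and $\Theta$ an elliptic map.
\begin{itemize}
\item[(a)] If $A\in\Phi$ and $B\in\widetilde\Phi$, then $A+B$ is not negative definite.
\item[(b)] The set $\widetilde\Phi$ is elliptic and its dual is $\Phi$.
\item[(c)] If $\Theta$ satisfies \eqref{uusc}, then so does $\ThetaD$.
\end{itemize}
\end{lem}

\begin{proof}
For $A\in\Phi$, the open set $\{A':A'>A\}$ lies in $\Phi$, hence in $\Phi^\circ$. This proves (a) and shows that $\Phi=\overline{\Phi^\circ}$. Therefore $\widetilde\Phi$ is closed, nonempty and proper, its interior is $-\Phi^c$, and its dual is $\Phi$. On taking interiors and complements, an inclusion $\Phi+P\subset\Psi$ gives $\widetilde\Psi+P\subset\widetilde\Phi$. The case $\Psi=\Phi$, $P\ge0$ completes (b), and the case $P=\veps I$ gives (c).
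\end{proof}

\subsection{Subharmonic functions and upper Hessians}

The following is \cite[Definition 2.9]{CP}, with the notion of subaffinity at a point written out.

\begin{defn}\label{def:SH}
Let $\Theta$ be an elliptic map on $\Omega$. A function $u\in\USC(\Omega)$ is {\em $\Theta$-subharmonic}, written $u\in\TSH(\Omega)$, if one cannot find $x_0\in\Omega$, $v\in C^2(\Omega)$ with $D^2v(x_0)\in\ThetaD(x_0)$, an affine function $a$ and $\veps>0$ such that
\begin{equation}\label{bad}
(u+v-a)(x_0)=0\quad\text{and}\quad (u+v-a)(x)\le-\veps|x-x_0|^2\ \text{ near } x_0.
\end{equation}
A function $u\in C(\Omega)$ is {\em $\Theta$-harmonic} if $u\in\TSH(\Omega)$ and $-u\in\TSHD(\Omega)$.
\end{defn}

We call $A$ an {\em upper Hessian} of $u$ at $x_0$ if $u(x_0)$ is finite and $A=D^2\psi(x_0)$ for some $\psi$, of class $C^2$ near $x_0$, such that $u-\psi$ has a local maximum at $x_0$. Suppose that $w$ touches $u$ from below at $x_0$; that is, $w\le u$ near $x_0$ with equality at $x_0$. Then $A$ is also an upper Hessian of $w$ at $x_0$, and $A\ge D^2w(x_0)$ if $w$ is $C^2$.

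\begin{lem}\label{lem:test}
A function $u\in\USC(\Omega)$ is $\Theta$-subharmonic if and only if, for every $x_0\in\Omega$, its upper Hessians at $x_0$ all lie in $\Theta(x_0)$.
\end{lem}

\begin{proof}
If \eqref{bad} holds, then $-D^2v(x_0)-2\veps I$ is an upper Hessian of $u$ at $x_0$, and it lies outside $\Theta(x_0)$ by Lemma \ref{lem:dual}(a). Conversely, let $A\notin\Theta(x_0)$ be an upper Hessian at $x_0$. For small $\veps>0$ we have $A+4\veps I\notin\Theta(x_0)$, so the Hessian of $v(x):=-\frac12\langle(A+4\veps I)(x-x_0),x-x_0\rangle$ lies in $\ThetaD(x_0)$. Taylor's formula for the test function then gives \eqref{bad}.
\end{proof}

We will need only one way of building new subharmonic functions.

\begin{lem}\label{lem:glue}
Let $w\in C(\Ob)\cap\TSH(\Omega)$, let $\Ball$ be an open ball, and let $\psi$ be $C^2$ near $\overline\Ball$. Suppose that $D^2\psi(x)\in\Theta(x)$ on $\Ball\cap\Omega$ and that $\psi<w$ on $\partial\Ball\cap\Ob$. Then the function equal to $\max\{w,\psi\}$ on $\Ob\cap\Ball$ and to $w$ on $\Ob\setminus\Ball$ belongs to $C(\Ob)\cap\TSH(\Omega)$.
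\end{lem}

\begin{proof}
The function equals $w$ near $\partial\Ball\cap\Ob$, so it is continuous. At each point of $\Omega$ it is touched from below by $w$ or, inside $\Ball$, by $\psi$. Now apply Lemma \ref{lem:test}.
\end{proof}

\section{Splitting of upper Hessians and the comparison principle}\label{sec:CP}

We first state the splitting theorem and derive comparison from it. Its proof, in which elliptic maps play no part, is given in the second subsection.

\subsection{The splitting theorem and its use in comparison}

\begin{thm}\label{thm:split}
Let $U,V\in C(\R^N)$ and let $O\subset\R^{2N}$ be open. Let $\Hs\subset\Ss(2N)$ be the set of all upper Hessians of $W(x,y):=U(x)+V(y)$ at points of $O$, and assume that the trace is bounded from below on $\Hs$. Then for each $M_0\in\Hs$ and $\veps>0$ there are a point $(x,y)\in O$ and upper Hessians $A$ of $U$ at $x$ and $B$ of $V$ at $y$ such that
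\begin{equation}\label{split}
\begin{pmatrix}A&0\\0&B\end{pmatrix}\le M_0+3\veps I.
\end{equation}
\end{thm}

\begin{thm}\label{thm:CP}
Suppose that the elliptic map $\Theta$ satisfies \eqref{uusc} on $\Omega$. Let $u,v\in\USC(\Ob)$ with $u\in\TSH(\Omega)$ and $v\in\TSHD(\Omega)$. If $u+v\le0$ on $\partial\Omega$, then $u+v\le0$ on $\Ob$.
\end{thm}

\begin{proof}
Suppose that $(u+v)(x_0)>0$ for some $x_0\in\Omega$. Let $R:=\max_{\Ob}|x|$ and choose $\veps>0$ so small that $\hat u:=u+4\veps(|x|^2-R^2)$ satisfies $m:=(\hat u+v)(x_0)>0$. Put
$$
K:=\{(p,q)\in\Ob\times\Ob:\ \hat u(p)+v(q)\ge m/2\}.
$$
The compact set $K\setminus(\Omega\times\Omega)$ misses the diagonal, because $\hat u+v\le0$ on $\partial\Omega$. Hence there is $\delta\in(0,\delta(\veps)]$ such that
\begin{equation}\label{inside}
(p,q)\in K\ \text{ and }\ |p-q|<\delta\quad\Longrightarrow\quad p,q\in\Omega.
\end{equation}

With $\lambda:=3\delta^{-2}(\max\hat u+\max v)>0$, define on $\R^N$ the sup-convolutions
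\begin{equation}\label{supconv}
U(x):=\max_{p\in\Ob}\{\hat u(p)-\lambda|x-p|^2\},\qquad V(y):=\max_{q\in\Ob}\{v(q)-\lambda|y-q|^2\}.
\end{equation}
They are finite and locally Lipschitz. Freezing the maximizers shows that $U(x)+V(y)$ is touched from below at every point by a quadratic with Hessian $-2\lambda I$, so all its upper Hessians are $\ge-2\lambda I$. The function
$$
G(x,y):=U(x)+V(y)-\lambda|x-y|^2
$$
tends to $-\infty$ at infinity and $G(x_0,x_0)\ge m$, so it attains its maximum in the open set $O:=\{G>m/2\}$. We may therefore apply Theorem \ref{thm:split} with $M_0$ the Hessian of $\lambda|x-y|^2$. Let $(x,y)\in O$ and $A,B$ be as in its conclusion. Since $M_0$ annihilates the vectors $(h,h)$, inequality \eqref{split} gives
\begin{equation}\label{sum}
A+B\le6\veps I.
\end{equation}

Let $p,q$ be maximizers in \eqref{supconv} for these $x,y$. As $G(x,y)>m/2$,
$$
\hat u(p)+v(q)>\frac m2+\lambda\left(|p-x|^2+|x-y|^2+|y-q|^2\right)\ge\frac m2+\frac\lambda3|p-q|^2.
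$$
Thus $(p,q)\in K$, and $|p-q|<\delta$ by the choice of $\lambda$. By \eqref{inside}, $p,q\in\Omega$. For small $h$, \eqref{supconv} gives $\hat u(p+h)-\hat u(p)\le U(x+h)-U(x)$, so $A$ is an upper Hessian of $\hat u$ at $p$. Likewise $B$ is an upper Hessian of $v$ at $q$. By Lemma \ref{lem:test}, $A-8\veps I\in\Theta(p)$ and $B\in\ThetaD(q)$, and then $A-7\veps I\in\Theta(q)$ by \eqref{uusc}. But $(A-7\veps I)+B<0$ by \eqref{sum}, which contradicts Lemma \ref{lem:dual}(a).
\end{proof}

\subsection{Proof of the splitting theorem}

Fix $M_0$ and $\veps$, choose $L>0$ with
\begin{equation}\label{choiceL}
L\veps>\tr M_0-\inf_{M\in\Hs}\tr M,
\end{equation}
and set
$$
k:=16(L+4N),\qquad \tau:=\frac{\veps}{4}ke^{-k},\qquad g(\xi):=\frac\veps4e^{-k|\xi|^2/2}\quad(\xi\in\R^{2N}).
$$
We write the elements of $\Hs$ in $N\times N$ blocks as $M=\begin{pmatrix}A&C\\C^T&B\end{pmatrix}$.

In Steps 1 and 2 we consider any $M\in\Hs$ with $\|C\|>\veps$. After a translation we may assume that $0\in O$ and $M=D^2\psi(0)$, where $\psi$ is $C^2$ and the gap $d:=\psi-W$ is nonnegative near $0$ with $d(0)=0$. Choose unit vectors $a,b\in\R^N$ with $\langle Cb,a\rangle=\|C\|$ and put $\zeta:=(a,b)$, so that $|\zeta|^2=2$.

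\step{1}{For all small $r>0$, one has $d(r(\zeta+\xi))\ge\veps r^2/4$ whenever $|\xi|\le1/4$.}

Since $W(x,y)-W(x,0)-W(0,y)+W(0,0)=0$, near the origin we have
\begin{align*}
d(x,y)&\ge d(x,y)-d(x,0)-d(0,y)+d(0,0)\\
&=\psi(x,y)-\psi(x,0)-\psi(0,y)+\psi(0,0)=\langle Cy,x\rangle+o(|x|^2+|y|^2).
\end{align*}
If $(x,y)=r(\zeta+\xi)$ with $|\xi|\le1/4$, then
$$
\langle Cy,x\rangle\ge\left(1-\tfrac14-\tfrac14-\tfrac1{16}\right)\|C\|r^2\ge\tfrac7{16}\veps r^2.
$$
The error term is $o(r^2)$ uniformly in $\xi$, and the claim follows.

\step{2}{There are $M'\in\Hs$ and $t\ge\tau$ such that $M'\le M+2tI$ and $\tr M'\le\tr M-Lt$.}

Fix $r$ as in Step 1, so small that the ball $\{|z|<4r\}$ lies in $O$ and that $d\ge0$ and $D^2\psi\le M+\tau I$ on it. Let $\eta$ be a maximum point of
$$
f(\xi):=g(\xi)-r^{-2}d(r(\zeta+\xi))\qquad\text{on }\{|\xi|\le2\}.
$$
Then
$$
g(\eta)\ge f(\eta)\ge f(-\zeta)=g(\zeta)=\tau/k>0.
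$$
Hence $t:=kg(\eta)\ge\tau$, and $|\eta|\le|\zeta|<2$, so the maximum is interior. Moreover $|\eta|>1/4$, because $f\le0$ on $\{|\xi|\le1/4\}$ by Step 1. In the original variable $z$, the function
$$
W(z)-\left[\psi(z)-r^2g(z/r-\zeta)\right]=r^2f(z/r-\zeta)
$$
has a local maximum at $z':=r(\zeta+\eta)\in O$. Since $D^2g(\eta)=t(k\,\eta\otimes\eta-I)$, the set $\Hs$ contains
$$
M':=D^2\psi(z')-D^2g(\eta)\le M+2tI-tk\,\eta\otimes\eta.
$$
Therefore $M'\le M+2tI$ and $\tr M'\le\tr M+4Nt-kt/16=\tr M-Lt$.

\step{3}{There is $M\in\Hs$ with $\|C\|\le\veps$ and $M\le M_0+2\veps I$.}

Starting from $M_0$, apply Step 2 for as long as the off-diagonal block has norm greater than $\veps$. The contact point and the radius $r$ change each time, but $L$ and $\tau$ do not. After $j$ applications we have $M_j\in\Hs$ with
$$
M_j\le M_0+2T_jI\qquad\text{and}\qquad\tr M_j\le\tr M_0-LT_j,
$$
where $T_j\ge j\tau$ is the sum of the numbers $t$ obtained so far. The second inequality and \eqref{choiceL} give $T_j<\veps$. So the process stops after fewer than $\veps/\tau$ applications, and the last matrix is the required $M$.

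\medskip

This $M$ is an upper Hessian of $W$ at some $(x,y)\in O$. Freezing one variable at a time shows that its blocks $A$ and $B$ are upper Hessians of $U$ at $x$ and of $V$ at $y$. Since $\|C\|\le\veps$,
$$
\begin{pmatrix}A&0\\0&B\end{pmatrix}\le M+\veps I\le M_0+3\veps I,
$$
and Theorem \ref{thm:split} is proved. \qed

\section{Boundary convexity and local barriers}\label{sec:barriers}

Here we show that boundary convexity provides subharmonic functions which almost attain the boundary data at a given point. From now on $\Omega$ is a bounded domain with $C^2$ boundary. Thus each $x_0\in\partial\Omega$ has a {\em local defining function}: a $C^2$ function $\rho$ such that, near $x_0$, one has $D\rho\ne0$ and $\Omega=\{\rho<0\}$.

\begin{defn}\label{def:convex}
The {\em cone} $\EC\Phi$ of an elliptic set $\Phi$ is the closure of
$$
\{A\in\Ss(N):\ tA\in\Phi\text{ for all large }t\}.
$$
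Given an elliptic map $\Theta$ on $\Ob$, the boundary is {\em strictly $\EC\Theta$-convex} if for each $x_0\in\partial\Omega$ there are a local defining function $\rho$ and a matrix $B$ in the interior of $\EC{\Theta(x_0)}$ such that the quadratic forms of $D^2\rho(x_0)$ and $B$ agree on $T_{x_0}\partial\Omega$.
\end{defn}

In \cite[Section 5]{CP} the rays may start from any vertex, and a single cone $\EC\Theta$ serves for all points. This makes no difference. For fixed $E$ and $\veps>0$ one has $t(A+\veps I)\ge tA+E$ for large $t$, so translating $\Phi$ does not change $\EC\Phi$. Under \eqref{uusc}, the cone $\EC{\Theta(x)}$ is then locally constant, hence constant, on $\Ob$.

For $\varphi\in C(\partial\Omega)$, consider the family of continuous subsolutions
$$
\F(\Theta,\varphi):=\{w\in C(\Ob)\cap\TSH(\Omega):\ w\le\varphi\text{ on }\partial\Omega\}.
$$
By Lemma \ref{lem:test}, it is closed under finite maxima.

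\begin{prop}\label{prop:barrier}
Suppose that the elliptic map $\Theta$ satisfies \eqref{uusc} on $\Ob$ and that $\partial\Omega$ is strictly $\EC\Theta$-convex. For each $x_0\in\partial\Omega$ and $\veps>0$ there is $w\in\F(\Theta,\varphi)$ with $w(x_0)\ge\varphi(x_0)-\veps$.
\end{prop}

\begin{proof}
Every elliptic set contains all large multiples of $I$. By \eqref{uusc} and the compactness of $\Ob$, a single multiple lies in every $\Theta(x)$. Hence $\F(\Theta,\varphi)$ contains a quadratic $w_0(x)=c_1|x|^2-c_2$.

Take $\rho$ and $B$ as in Definition \ref{def:convex}. The open set $\{E:E<B\}$ meets $\EC{\Theta(x_0)}$, so it contains a matrix $E$ with $tE\in\Theta(x_0)$ for all large $t$. The form $D^2\rho(x_0)-E$ is positive definite on $D\rho(x_0)^\perp$. By completing the square, it becomes positive definite on $\R^N$ after adding $2\kappa\,D\rho(x_0)\otimes D\rho(x_0)$ with $\kappa>0$ large. Since $\rho(x_0)=0$, for small $\sigma>0$ the function
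$$
\beta:=\rho+\kappa\rho^2-\sigma|x-x_0|^2
$$
satisfies $D^2\beta(x_0)>E+\sigma I$. Choose a ball $\Ball$ centered at $x_0$, of radius less than $\delta(1)$, so small that $D^2\beta\ge E+\sigma I$ and $\kappa|\rho|\le1$ on $\overline\Ball$, and $\varphi\ge\varphi(x_0)-\veps$ on $\Ball\cap\partial\Omega$. Then $\beta\le-\sigma|x-x_0|^2$ on $\overline\Ball\cap\Ob$.

Let $\psi:=\varphi(x_0)-\veps+t\beta$ with $t$ large. Then $\psi\le\varphi$ on $\Ball\cap\partial\Omega$ and $\psi<w_0$ on $\partial\Ball\cap\Ob$. For $x\in\Ball\cap\Omega$ we have $D^2\psi(x)\ge tE+I$, and $tE+I\in\Theta(x)$ by \eqref{uusc}. Lemma \ref{lem:glue}, applied to $w_0$ and $\psi$, gives the required $w$.
\end{proof}

\section{Dual Perron functions and the Dirichlet problem}\label{sec:perron}

We can now prove the theorem of Cirant and Payne.

\begin{thm}\label{thm:main}
Let $\Theta$ be a uniformly upper semicontinuous elliptic map on the closure of a bounded $C^2$ domain $\Omega\subset\R^N$ whose boundary is strictly $\EC\Theta$-convex and strictly $\EC{\ThetaD}$-convex. Then every $\varphi\in C(\partial\Omega)$ has exactly one extension $u\in C(\Ob)$ which is $\Theta$-harmonic in $\Omega$.
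\end{thm}

\begin{proof}
{\em (Uniqueness).} If $u_1$ and $u_2$ are two such extensions, apply Theorem \ref{thm:CP} to the pairs $(u_1,-u_2)$ and $(u_2,-u_1)$.

{\em (Existence).} By Lemma \ref{lem:dual}, the hypotheses are symmetric under the exchange of $(\Theta,\varphi)$ and $(\ThetaD,-\varphi)$. For $x\in\Ob$ define
$$
u(x):=\sup\{w(x):w\in\F(\Theta,\varphi)\},\qquad\tilde u(x):=\sup\{\tilde w(x):\tilde w\in\F(\ThetaD,-\varphi)\}.
$$

\step{1}{The functions $u$ and $\tilde u$ are finite and lower semicontinuous on $\Ob$. They satisfy $u+\tilde u\le0$ on $\Ob$ and $u=\varphi=-\tilde u$ on $\partial\Omega$.}

Proposition \ref{prop:barrier} shows that both families are nonempty and gives the boundary values. By Theorem \ref{thm:CP}, $w+\tilde w\le0$ for any two members of the respective families. So both suprema are finite and $u+\tilde u\le0$. They are lower semicontinuous because they are suprema of continuous functions.

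\step{2}{One has $-u\in\TSHD(\Omega)$ and $-\tilde u\in\TSH(\Omega)$.}

By symmetry it suffices to treat $-u$. If the claim fails, then by Lemma \ref{lem:test} some $C^2$ function $\psi$ touches $u$ from below at a point $x_0\in\Omega$ with $D^2\psi(x_0)\in\Theta(x_0)^\circ$. After subtracting a small multiple of $|x-x_0|^2$, we may assume that $\psi<u$ in a punctured neighborhood of $x_0$. Choose $\veps>0$ with $D^2\psi(x_0)-2\veps I\in\Theta(x_0)$. For $x$ near $x_0$ we have $D^2\psi(x)\ge D^2\psi(x_0)-\veps I$, and the latter matrix lies in $\Theta(x)$ by \eqref{uusc}. So there is a ball $\Ball$ centered at $x_0$, with $\overline\Ball\subset\Omega$, such that $D^2\psi(x)\in\Theta(x)$ on $\Ball$ and $\psi<u$ on $\partial\Ball$.

The open sets $\{w>\psi\}$ with $w\in\F(\Theta,\varphi)$ cover the compact set $\partial\Ball$. Taking the maximum over a finite subcover, we find $w\in\F(\Theta,\varphi)$ and $c>0$ with $\psi+c<w$ on $\partial\Ball$. Lemma \ref{lem:glue}, applied to $w$ and $\psi+c$, yields a member of $\F(\Theta,\varphi)$ whose value at $x_0$ is at least $u(x_0)+c$. This contradicts the definition of $u$.

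\step{3}{One has $u=-\tilde u$, and this function is the required extension.}

By Steps 1 and 2, Theorem \ref{thm:CP} applies to the pair $(-\tilde u,-u)$ and gives $u+\tilde u\ge0$. Hence $u=-\tilde u$ on $\Ob$. This function is both lower and upper semicontinuous, it equals $\varphi$ on $\partial\Omega$, and Step 2 says that it is $\Theta$-harmonic.
\end{proof}

\section{Application to elliptic branches}

For completeness we recall how Theorem \ref{thm:main} applies to an equation $F(x,D^2u)=0$ with $F$ continuous; compare \cite[Proposition 2.11]{CP}. Given an elliptic map $\Phi$ on $\Omega$, a function $u\in C(\Omega)$ is a {\em $\Phi$-admissible viscosity solution} if the following hold at every $x\in\Omega$:
\begin{itemize}
\item[(i)] if $A$ is an upper Hessian of $u$ at $x$, then $A\in\Phi(x)$ and $F(x,A)\ge0$;
\item[(ii)] if $-A$ is an upper Hessian of $-u$ at $x$, then $A\notin\Phi(x)$ or $F(x,A)\le0$.
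\end{itemize}

\begin{cor}
Let $\Omega$ and $\Theta$ be as in Theorem \ref{thm:main}. Suppose that for each $x\in\Omega$ one has $\Theta(x)=\{A\in\Phi(x):F(x,A)\ge0\}$ and $F(x,\cdot)=0$ on $\partial\Theta(x)$. Then every $\varphi\in C(\partial\Omega)$ extends to a $\Phi$-admissible viscosity solution $u\in C(\Ob)$. The extension is unique if $F(x,\cdot)>0$ on $\Theta(x)^\circ$ for each $x\in\Omega$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:test}, (i) means that $u\in\TSH(\Omega)$, while $-u\in\TSHD(\Omega)$ means that the matrices $A$ in (ii) avoid $\Theta(x)^\circ$. Condition (ii) asks that they avoid $\{A\in\Phi(x):F(x,A)>0\}$. This set is contained in $\Theta(x)^\circ$, and under the last hypothesis the two sets are equal. Both claims now follow from Theorem \ref{thm:main}.
\end{proof}

Examples of such branches, including equations of Monge--Amp\`ere type, are given in \cite[Section 7]{CP}.

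\begin{thebibliography}{99}

\bibitem{ACH} D. Azagra, A. Cappello and P. Haj{\l}asz, {\em A geometric approach to second-order differentiability of convex functions}, arXiv:2303.06265.

\bibitem{BS} E. Bayraktar and M. S\^{\i}rbu, {\em Stochastic Perron's method and verification without smoothness using viscosity comparison: the linear case}, Proc. Amer. Math. Soc. {\bf 140} (2012), 3645--3654.

\bibitem{Br} K. K. Brustad, {\em On the comparison principle for second order elliptic equations without first and zeroth order terms}, arXiv:2008.08399.

\bibitem{Ca} J. Caristi, {\em Fixed point theorems for mappings satisfying inwardness conditions}, Trans. Amer. Math. Soc. {\bf 215} (1976), 241--251.

\bibitem{CP} M. Cirant and K. R. Payne, {\em On viscosity solutions to the Dirichlet problem for elliptic branches of nonhomogeneous fully nonlinear equations}, arXiv:1505.02001; revised version in Publ. Mat. {\bf 61} (2017), 529--575. Numbered statements are cited from the arXiv version of May 2015.

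\bibitem{CP21} M. Cirant and K. R. Payne, {\em Comparison principles for viscosity solutions of elliptic branches of fully nonlinear equations independent of the gradient}, arXiv:2001.09658.

\bibitem{CI} M. G. Crandall and H. Ishii, {\em The maximum principle for semicontinuous functions}, Differential Integral Equations {\bf 3} (1990), 1001--1014.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, {\em User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) {\bf 27} (1992), 1--67.

\bibitem{HL09} F. R. Harvey and H. B. Lawson, Jr., {\em Dirichlet duality and the nonlinear Dirichlet problem}, Comm. Pure Appl. Math. {\bf 62} (2009), 396--443.

\bibitem{HL11} F. R. Harvey and H. B. Lawson, Jr., {\em Dirichlet duality and the nonlinear Dirichlet problem on Riemannian manifolds}, J. Differential Geom. {\bf 88} (2011), 395--482.

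\bibitem{HLae} F. R. Harvey and H. B. Lawson, Jr., {\em The AE theorem and addition theorems for quasi-convex functions}, arXiv:1309.1770.

\bibitem{Ho} E. Hopf, {\em Elementare Bemerkungen \"uber die L\"osungen partieller Differentialgleichungen zweiter Ordnung vom elliptischen Typus}, Sitzungsber. Preuss. Akad. Wiss. {\bf 19} (1927), 147--152.

\bibitem{Is87} H. Ishii, {\em Perron's method for Hamilton--Jacobi equations}, Duke Math. J. {\bf 55} (1987), 369--384.

\bibitem{Is89} H. Ishii, {\em On uniqueness and existence of viscosity solutions of fully nonlinear second-order elliptic PDEs}, Comm. Pure Appl. Math. {\bf 42} (1989), 15--45.

\bibitem{Je} R. Jensen, {\em The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations}, Arch. Rational Mech. Anal. {\bf 101} (1988), 1--27.

\bibitem{JLS} R. Jensen, P.-L. Lions and P. E. Souganidis, {\em A uniqueness result for viscosity solutions of second order fully nonlinear partial differential equations}, Proc. Amer. Math. Soc. {\bf 102} (1988), 975--978.

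\bibitem{Kr} N. V. Krylov, {\em On the general notion of fully nonlinear second-order elliptic equations}, Trans. Amer. Math. Soc. {\bf 347} (1995), 857--895.

\bibitem{PR} K. R. Payne and D. F. Redaelli, {\em A primer on semiconvex functions in general potential theories}, Lecture Notes in Math. {\bf 2371}, Springer; arXiv:2303.14477.

\bibitem{Sl} Z. Slodkowski, {\em The Bremermann--Dirichlet problem for $q$-plurisubharmonic functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 11} (1984), 303--326.

\end{thebibliography}

\end{document}
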